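# A short random-walk proof of the Spohn–Zhizhina bounds for the random Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spohn and Zhizhina bounded the disorder-averaged spin autocorrelation of the Glauber–Ising chain with unbounded i.i.d. ferromagnetic couplings. Their proof uses the spectral theory of random Jacobi matrices. We give a one-page proof of stronger bounds, with explicit constants and no moment assumption. The lower bound is Jensen's inequality, and the upper bound is a union bound for a killed random walk. Two supplements show that a regularity assumption implicit in the original statement cannot be omitted, and determine the decay exponents in both examples of the original paper.

## 1. Setting and results

### The model

Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d. with values in $[0,\infty)$, and let $\langle\cdot\rangle$ denote the average over them. Put
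$$T(u)=\mathbf P(\omega_0>u)\quad(u\in\mathbb R),\qquad a=\langle\tanh\omega_0\rangle<1 .$$

Let $\nu$ be the almost surely unique Gibbs measure on $\{\pm1\}^{\mathbb Z}$ for $H=-\sum_x\omega_x\sigma_{x-1}\sigma_x$, and write $(\cdot,\cdot)$ for the inner product of $L^2(\nu)$. Under $\nu$ the products $\sigma_{x-1}\sigma_x$ are independent with means $\tanh\omega_x$. Hence
$$\Gamma_{x,y}:=(\sigma_x,\sigma_y)=\prod_{\min(x,y)<i\le\max(x,y)}\tanh\omega_i .$$

The Glauber dynamics resamples each spin at rate one from its conditional law given the other spins. Its generator is self-adjoint on $L^2(\nu)$ and acts on local functions by
$$Lf=\sum_x(\Pi_xf-f),$$
where $\Pi_x$ is the conditional expectation given $(\sigma_y)_{y\ne x}$. Equivalently, a flip that changes $H$ by $\Delta$ has rate $1/(1+e^{\Delta})$. (The arXiv version of [SZ] misprints the sign of $\Delta$; reversibility for $\nu$ requires this one.)

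Start the dynamics from $\nu$ and define
$$S_\omega(t)=\mathbb E[\sigma_0(t)\sigma_0(0)]=(e^{tL}\sigma_0,\sigma_0),\qquad S(t)=\langle S_\omega(t)\rangle .$$

### What was known

For bounded couplings there is a spectral gap [Ze, AMSZ], and the corrections to exponential decay are studied in [DB, Zh]. For unbounded couplings, meaning $T(u)>0$ for all $u$, the gap vanishes.

The best bounds on $S(t)$ that I know of in the unbounded case are those of Spohn and Zhizhina [SZ]. For a constant $c\in(0,1)$ and for $\mu,t>0$, set
$$g_1(\mu)=\ln T\Big(\tfrac14\ln\tfrac1\mu\Big),\qquad g_2(\mu)=2\ln T\Big(\tfrac12\ln\tfrac1{c\mu}\Big),$$
$$G_j(t)=\inf_{0<\mu<1}\big(t\mu-g_j(\mu)\big),\qquad I_j(t)=t\int_0^\infty e^{-t\mu+g_j(\mu)}\,d\mu .$$
When the infimum is attained at $\mu_j(t)$ and $g_j''(\mu_j(t))<0$, put
$$R_j(t)=\frac{t}{\sqrt{-g_j''(\mu_j(t))}} .$$

Theorem 1 of [SZ] assumes unbounded couplings with $\langle\cosh^4\omega_0\rangle<\infty$. It states that for a suitable $c$, some $C_1,C_2>0$ and all large $t$,
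$$C_2\big(R_2(t)e^{-G_2(t)}\big)^2\le S(t)\le C_1\big(R_1(t)e^{-G_1(t)}\big)^{1/2}.\tag{SZ}$$

The proof there establishes $I_2^2=O(S)$ and $S=O(I_1^{1/2})$. Its last step is the Laplace approximation
$$I_1=O\big(R_1e^{-G_1}\big),\qquad R_2e^{-G_2}=O(I_2)\qquad(t\to\infty),\tag{L}$$
which is used without comment. Condition (L) concerns only the regularity of the function $T$. Some such condition must be read into the statement: Section 3 shows that both halves of (SZ) can otherwise fail, even for smooth, strictly concave $g_j$.

### What is new

**Theorem 1.** *For every law of the couplings and all $t,u\ge0$,*
$$\big\langle\exp(-4te^{-2\omega_0})\big\rangle\;\le\;S(t)\;\le\;\exp(-te^{-4u})+\frac{2\,T(u)}{1-a}.$$

**Theorem 2 (the Spohn–Zhizhina theorem, strengthened).** *Suppose the couplings are unbounded. Let $0<c\le\frac14$ and $K=1+2/(1-a)$. Then for all large $t$,*
$$e^{-G_2(t)}\le I_2(t)\le S(t)\le Ke^{-G_1(t)/2}\le K\,I_1(t)^{1/2}.\tag{1}$$
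*Consequently (SZ) holds whenever (L) does. It also holds whenever*
$$1/R_1=O(1),\qquad R_2=O\big(e^{G_2/2}\big).\tag{R}$$

The chain (1) needs no regularity and no moment condition, and its lower bound has $I_2$ in place of $I_2^2$. Condition (R) gives (SZ) with no Laplace approximation, and it is easy to check:

- For $T(u)=e^{-ku}$, both $R_j$ are constant for large $t$.
- For $T(u)=e^{-u^\alpha}$ with $\alpha>1$, one has $R_j^2\asymp(\ln t)^{\alpha-1}$ and $G_2\asymp(\ln t)^\alpha$.

The proof in [SZ] is the only earlier one I know. It represents $L$ on linear functions as a random Jacobi matrix and introduces its integrated density of states. It bounds that density below by the oscillation theorem, and above by the minimax principle and the spectral-edge theorem of [AMSZ]. It then changes basis in both directions to return to $S(t)$. The proof below uses none of these steps.

The tools used here are classical. The closed equation for single spins is due to Glauber [G], and its form (3) for unequal couplings appears, for example, in [N]. Viewing the Ising chain as a noisy voter model, whose histories are killed random walks, is well known for constant couplings [CPS, LS]. Variational lower bounds from rare, strongly coupled regions are standard for disordered dynamics [DRS, CMM]. The contribution is the direct argument that combines these tools, and the stronger bounds it gives.

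## 2. The proof

We use the elementary inequality
$$e^{-2v}\le 1-\tanh v=\frac2{1+e^{2v}}\le2e^{-2v}\qquad(v\ge0).\tag{2}$$

### Theorem 1: the lower bound

The operator $\Pi_0$ is an orthogonal projection whose range contains $\sigma_{-1}$. Therefore
$$-(L\sigma_0,\sigma_0)=\|\sigma_0-\Pi_0\sigma_0\|^2\le\|\sigma_0-\sigma_{-1}\|^2=2(1-\tanh\omega_0)\le4e^{-2\omega_0}.$$
Jensen's inequality for the spectral measure of the unit vector $\sigma_0$ gives
$$S_\omega(t)\ge e^{t(L\sigma_0,\sigma_0)}\ge\exp(-4te^{-2\omega_0}).$$
Now average over $\omega$. ∎

### Theorem 1: the upper bound

**Step 1: the walk.** Define $p_x,q_x$ by $p_x\pm q_x=\tanh(\omega_x\pm\omega_{x+1})$. Then $p_x,q_x\ge0$ and $p_x+q_x<1$. Checking the cases $\sigma_{x-1}=\pm\sigma_{x+1}$ shows that
$$\Pi_x\sigma_x=\tanh(\omega_x\sigma_{x-1}+\omega_{x+1}\sigma_{x+1})=p_x\sigma_{x-1}+q_x\sigma_{x+1}.\tag{3}$$
The law of a sign is determined by its mean. So an update at $x$ can be performed by copying the left neighbour with probability $p_x$, copying the right neighbour with probability $q_x$, and otherwise tossing a fresh fair coin.

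Trace the value $\sigma_0(t)$ backwards in time through these copies. The trace is a random walk started at $0$. At $x$ it waits an exponential time of mean one, then steps left with probability $p_x$, steps right with probability $q_x$, and otherwise dies. Write $P_x$ for the law of this walk started at $x$, and $\zeta$ for its lifetime.

Given that $\zeta\le t$, the spin $\sigma_0(t)$ is a fair coin independent of the initial configuration. Hence
$$S_\omega(t)\le P_0(\zeta>t).\tag{4}$$

**Step 2: the walk does not go far.** For $x\ne y$, equation (3) gives
$$\Gamma_{x,y}=(\Pi_x\sigma_x,\sigma_y)=p_x\Gamma_{x-1,y}+q_x\Gamma_{x+1,y}.$$
Also $\Gamma\ge0$ and $\Gamma_{y,y}=1$. By induction on $n$, the probability of reaching $y$ from $x$ within $n$ steps is at most $\Gamma_{x,y}$. Thus
$$P_x(\text{the walk visits }y)\le\Gamma_{x,y}.\tag{5}$$

**Step 3: the union bound.** Call the bond $\{x-1,x\}$ *strong* if $\omega_x>u$. At a site that touches no strong bond, the walk dies at rate at least $1-\tanh2u\ge e^{-4u}$. So the probability that it survives to time $t$ without touching a strong bond is at most $\exp(-te^{-4u})$.

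To touch a given bond, the walk must visit the endpoint of that bond nearer to the origin. By (4) and (5),
$$S_\omega(t)\le\exp(-te^{-4u})+\sum_{n\ge0}\Big(\Gamma_{0,n}\mathbf 1_{\{\omega_{n+1}>u\}}+\Gamma_{0,-n}\mathbf 1_{\{\omega_{-n}>u\}}\Big).$$
In each product the two factors depend on disjoint sets of couplings, so the product has mean $a^nT(u)$. Summing over $n$ proves the bound. ∎

### Theorem 2

Each $g_j$ is nondecreasing and nonpositive. Restricting the integral $I_j$ to $[\mu,\infty)$ gives $I_j\ge e^{-t\mu+g_j(\mu)}$. Hence $e^{-G_j}\le I_j\le1$, which proves the two outer inequalities of (1).

Let $Z=4e^{-2\omega_0}$. Since $c\le\frac14$, we have $\mathbf P(Z<\mu)=T(\frac12\ln\frac4\mu)\ge e^{g_2(\mu)}$. By Theorem 1,
$$S(t)\ge\langle e^{-tZ}\rangle=t\int_0^\infty e^{-t\mu}\,\mathbf P(Z<\mu)\,d\mu\ge I_2(t).$$

Next take $\mu=G_1(t)/(2t)$ and $u=\frac14\ln\frac1\mu$. For large $t$ we have $0<\mu<1$, because $0<G_1(t)\le t/2-g_1(1/2)$. By the definition of $G_1$,
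$$T(u)=e^{g_1(\mu)}\le e^{t\mu-G_1(t)}=e^{-G_1(t)/2}.$$
Also $\exp(-te^{-4u})=e^{-G_1(t)/2}$. So Theorem 1 gives $S(t)\le Ke^{-G_1(t)/2}$, and (1) is proved.

Under (L), the bounds (SZ) follow from $I_2^2\le I_2\le S\le KI_1^{1/2}$. Under (R), they follow from $e^{-G_2}\le S\le Ke^{-G_1/2}$. ∎

This completes the proof of the Spohn–Zhizhina theorem. The next two sections are supplements and are not needed for it. Both use the following consequence of Theorem 1:
$$S(t)\ge e^{-4}\,T\big(\tfrac12\ln t\big).\tag{6}$$

## 3. Supplement: the prefactors in (SZ) need a regularity assumption

**Proposition 3.** *There is a law with $T(u)\asymp e^{-8u}$, and with $g_1,g_2$ smooth and $g_j''<0$ on $(0,1)$, for which both inequalities in (SZ) fail at arbitrarily large times, whatever the constants $c,C_1,C_2$.*

Such a law is unbounded and satisfies $\langle\cosh^4\omega_0\rangle<\infty$.

*Proof.* Modify $8m^{-2}$ on very short intervals around the points $1/n$ to obtain a smooth $\psi>0$ on $(0,1]$ with
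$$\int_0^1|\psi(m)-8m^{-2}|\,dm<\infty,\qquad\psi(1/n)=\exp\big((-1)^nn\big)\quad(n\ge2).$$
Define $h$ by $h''=-\psi$, $h(1)=0$ and $h'(1)=8$. Then $h$ is increasing, $h'(m)=8/m+O(1)$ and $h(m)=8\ln m+O(1)$.

Set $T(u)=\exp\big(\frac12h(e^{-2u})\big)$ for $u\ge0$. This is a tail function with $T(u)\asymp e^{-8u}$, and on $(0,1)$,
$$g_1(\mu)=\tfrac12h(\sqrt\mu),\qquad g_2(\mu)=h(c\mu).$$
Thus $-g_1''(\mu)\ge\psi(\sqrt\mu)/(8\mu)>0$ and $-g_2''(\mu)=c^2\psi(c\mu)>0$. In particular, $\mu_j(t)=\mu$ when $t=g_j'(\mu)$.

For even $n$, take $t=g_1'(n^{-2})\asymp n^2$. Then $R_1(t)=O(ne^{-n/2})$, so the right side of (SZ) is exponentially small in $n$. But (6) bounds $S(t)$ below by a positive multiple of $n^{-8}$.

For odd $n>1/c$, take $t=g_2'(1/(cn))\asymp n$. Then $e^{-G_2(t)}\asymp n^{-8}$ and $R_2(t)\asymp ne^{n/2}$. The left side of (SZ) tends to infinity, whereas $S\le1$. ∎

## 4. Supplement: the exact exponents

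The two examples in [SZ] are as follows.

- If $T(u)\sim e^{-ku}$ with $k>4$, then $S(t)$ lies between constant multiples of $t^{-2k}$ and $t^{-k/8}$.
- If $T(u)\sim e^{-u^\alpha}$ with $\alpha>1$, then $-\ln S(t)/(\ln t)^\alpha$ lies asymptotically between $\frac12\,4^{-\alpha}$ and $4\cdot2^{-\alpha}$.

The walk of Section 2 closes both gaps.

**Theorem 4.**

*(i) If $T(u)\asymp e^{-ku}$ as $u\to\infty$, with $k>0$, then $S(t)\asymp t^{-k/2}$ as $t\to\infty$.*

*(ii) If $\ln T(u)\sim-u^\alpha$ as $u\to\infty$, with $\alpha>0$, then $\ln S(t)\sim-(\frac12\ln t)^\alpha$ as $t\to\infty$.*

*Proof.* Both lower bounds follow from (6).

For the upper bounds, let $\ell_y$ be the total time the walk spends at $y$, and let $M_y=\max(\omega_y,\omega_{y+1})$. By (5) and (2), the probability $r_y$ that the walk started at $y$ returns to $y$ satisfies
$$r_y\le p_y\tanh\omega_y+q_y\tanh\omega_{y+1}\le\tanh M_y\le1-e^{-2M_y}.$$
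Given that $y$ is visited, $\ell_y$ is a geometric sum of independent mean-one exponential variables. It is therefore exponential with rate $1-r_y\ge e^{-2M_y}$.

The weights $w_y=\frac13(1+|y|)^{-2}$ have sum less than $1$. Since $\zeta=\sum_y\ell_y$, the event $\zeta>t$ forces $\ell_y>w_yt$ for some $y$. By (4) and (5),
$$S_\omega(t)\le\sum_y\Gamma_{0,y}\exp\big(-w_yte^{-2M_y}\big).$$
At most one factor of $\Gamma_{0,y}$ involves $\omega_y$ or $\omega_{y+1}$. Bound that factor by $1$ and average. Since $0<a<1$, this gives
$$S(t)\le2\sum_ya^{|y|-1}\,\Phi(w_yt),\qquad\text{where }\Phi(s)=\big\langle\exp(-se^{-2\omega_0})\big\rangle.\tag{7}$$

(i) Here $T(u)\le Ce^{-ku}$ for all real $u$. So for every $s>0$,
$$\Phi(s)=\int_0^\infty e^{-v}\,T\big(\tfrac12\ln\tfrac sv\big)\,dv\le C's^{-k/2}.$$
As $\sum_ya^{|y|}(1+|y|)^k<\infty$, inequality (7) gives $S(t)=O(t^{-k/2})$.

(ii) Fix $0<\varepsilon<\frac14$ and put $u=(\frac12-2\varepsilon)\ln t$. The terms of (7) with $1+|y|>t^\varepsilon$ sum to $O(a^{t^\varepsilon})$. For the other terms, $w_yt\ge t^{1-2\varepsilon}/3$, so
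$$\Phi(w_yt)\le T(u)+\exp(-w_yte^{-2u})\le T(u)+\exp(-t^{2\varepsilon}/3).$$
Both error terms are $o(T(u))$. Hence
$$\limsup_{t\to\infty}\frac{\ln S(t)}{(\ln t)^\alpha}\le-\big(\tfrac12-2\varepsilon\big)^\alpha .$$
Let $\varepsilon\downarrow0$. ∎
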